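\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Otyp}{\Omega_{\rm typ}}
\newcommand{\Hf}{H^{1,{\rm f}}_{\omega,\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{\downarrow}
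\newcommand{\toup}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title[Homogenization of random walks on point processes]{A short proof of stochastic homogenization for random walks on point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a reversible random walk on the atoms of a stationary and ergodic random measure on $\bbR^d$, with jumps of unbounded range and finite second moment. Faggionato proved that, in almost every environment, the associated massive Poisson equation homogenizes, with convergence of solutions, flows and energies. No ellipticity is assumed and the homogenized matrix may be degenerate. We give a short proof of this theorem in its full generality. By duality it is enough to treat uniformly bounded solutions, and for these the homogenized equation follows from one summation by parts formula, applied three times. The proof uses no two-scale convergence, no cut-off of the solutions and no compactness argument, and it dispenses with two of the original assumptions. We also recover the quenched convergence of semigroups and resolvents.
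\end{abstract}

\maketitle

\section{Introduction}
The homogenization of reversible dynamics in random media goes back to Kozlov \cite{Ko} and to Papanicolaou and Varadhan \cite{PV}. For random walks, a very general quenched result is due to Faggionato \cite{F1}. It was motivated by hydrodynamic limits of particle systems and by Mott's law, and it applies to random conductance models with long jumps, percolation clusters, Delaunay triangulations and Mott variable range hopping (see \cite[Section~5]{F1}). Its hypotheses are essentially those needed to write down the homogenized matrix $D$, together with irreducibility. One may then ask for a proof which uses little more than the definition of $D$. The aim of this note is to give one.

We prove the two main results of \cite{F1}. Theorem \ref{teo1} states that, for all environments in a single set of full probability, the solutions, flows and energies of the rescaled massive Poisson equation converge, for any mass and any convergent family of data. Theorem \ref{teo2} gives the convergence of the Markov semigroup and of the resolvent. We do not need Assumptions (A3) (freeness of the action), (A8) (separability) and (A9) (control of density fluctuations) of \cite{F1}. Assumption (A9), which concerns only the second theorem, was already removed in \cite{F2}.

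Let us describe the difficulty. After a summation by parts, the solution gets multiplied by a stationary field which is merely integrable, while the solution itself is only bounded in $L^2$. The proof in \cite{F1} adapts the two-scale convergence of Zhikov and Piatnitski \cite{ZP}. It identifies the two-scale limits of an arbitrary family of bounded energy and of its gradients, and it overcomes the lack of integrability by two cut-off procedures.

We avoid arbitrary families altogether. Since the resolvent $R^\e_\lambda$ is self-adjoint, it suffices to show that
\[
w_\e:=R^\e_\lambda(\lambda-\bbL)\varphi-\varphi\,,\qquad \bbL:=\sum_{i,j}D_{ij}\partial_i\partial_j\,,
\]
goes to zero in $L^2$ for each $\varphi\in C_c^\infty(\bbR^d)$. The squared norm of $w_\e$ is exactly the error that one makes by inserting $v_\e:=R^\e_\lambda w_\e$ in the homogenized equation tested against $\varphi$. By the maximum principle $v_\e$ is uniformly bounded, so that it can be multiplied by integrable fields. The error is then shown to vanish by a direct computation (Proposition \ref{key}).

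We now comment on the origin of the ingredients. The computation is a form of the method of oscillating test functions \cite{MT,Ko,PV}, and Lemma \ref{cell} is the classical construction of the corrector by orthogonal projection (cf.~\cite{JKO,F1}). The idea of replacing ellipticity by the density of divergences among centered functions is due to Zhikov \cite{Z}. It is used in $L^2$ in \cite{ZP,F1}, while here an easier $L^1$ version suffices (Lemma \ref{density}). That an $L^\infty$ bound removes the obstruction caused by long jumps can be seen in the work of Flegel, Heida and Slowik \cite{FHS}, as pointed out in \cite{F1}. There the bound is derived from additional assumptions on the conductances. Data of the form $(\lambda-\bbL)\varphi$ are used by Piatnitski and Zhizhina \cite{PZ} for uniformly elliptic convolution operators. Their proof relies on the sublinearity of the corrector, which we do not need. Using the error as datum of an auxiliary equation is the Aubin--Nitsche trick of numerical analysis, and the passage from weak to strong convergence by duality appears in \cite{ZP,F1}. Our contribution is to combine these ideas so that only bounded functions have to be homogenized.

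Besides basic functional analysis, we quote two classical facts: the multiparameter pointwise ergodic theorem \eqref{wiener} and the Markov property \eqref{markov} of a Dirichlet form. No result of \cite{F1,F2,ZP} is used.

\smallskip

{\bf Outline of the paper}. Sections \ref{sec_setting} and \ref{sec_eq} contain the assumptions and the definitions, and Section \ref{sec_main} the statements. In Section \ref{sec_palm} we derive two standard properties of the Palm distribution. Section \ref{sec_forms} provides two approximation lemmas, which determine the typical environments of Section \ref{sec_typ}. The main computation is in Section \ref{sec_key}. Theorems \ref{teo1} and \ref{teo2} are deduced from it in Sections \ref{sec_proof1} and \ref{sec_proof2}.

\section{Setting}\label{sec_setting}

\subsection{Random measure, jump rates and assumptions}
Let $\bbG$ be $\bbR^d$ or $\bbZ^d$, and let $dg$ be the Lebesgue or the counting measure, respectively. The group $\bbG$ acts on a probability space $(\Om,\cF,\cP)$ by maps $\theta_g$, with $(g,\om)\mapsto\theta_g\om$ measurable. It acts on $\bbR^d$ by $\tau_gx:=x+Vg$, where $V$ is an invertible matrix. We set $\Delta:=V[0,1)^d$, and write $\ell$ for the Lebesgue measure and $\bbE$ for the expectation w.r.t.~$\cP$. A set $A\subset\Om$ is \emph{translation invariant} if $\theta_gA=A$ for all $g$.

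We are given a random measure $\mu_\om=\sum_{x\in\hat\om}n_x(\om)\delta_x$, where $\hat\om\subset\bbR^d$ is locally finite and $0<n_x(\om)<\infty$ for $x\in\hat\om$. We are also given jump rates $r_{x,y}(\om)\in[0,\infty)$, jointly measurable in $(\om,x,y)$ and vanishing unless $x,y$ are distinct points of $\hat\om$. We set $c_{x,y}:=n_xr_{x,y}$. \emph{All sums over $x$ or $y$ are restricted to $\hat\om$}, and $\om$ is often omitted.

\smallskip
\noindent
{\bf Assumptions} (numbered as in \cite{F1}). \emph{For some translation invariant measurable set $\Om_*$ with $\cP(\Om_*)=1$:
\begin{itemize}
\item[(A1)] $\cP$ is invariant and ergodic under $(\theta_g)_{g\in\bbG}$;
\item[(A2)] the intensity $m:=\bbE[\mu_\om(\Delta)]/\ell(\Delta)$ belongs to $(0,\infty)$;
\item[(A4)] $\mu_{\theta_g\om}(\cdot)=\mu_\om(\tau_g\,\cdot)$ and $r_{x,y}(\theta_g\om)=r_{\tau_gx,\tau_gy}(\om)$ for $\om\in\Om_*$ and all $g,x,y$;
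\item[(A5)] $c_{x,y}(\om)=c_{y,x}(\om)$ for $\om\in\Om_*$ and $x,y\in\hat\om$;
\item[(A6)] for $\om\in\Om_*$, the graph on $\hat\om$ joining $x$ and $y$ when $r_{x,y}(\om)>0$ is connected;
\item[(A7)] $\bbE\big[\sum_{x\in\Delta}\sum_yc_{x,y}(1+|y-x|^2)\big]<\infty$.
\end{itemize}}

For $v:\hat\om\to\bbR$ and $b:\hat\om\times\hat\om\to\bbR$ we write
\begin{gather*}
\nabla v(x,y):=v(y)-v(x)\,,\qquad (vb)(x,y):=v(x)b(x,y)\,,\\
\hat b(x):=\sum_yr_{x,y}\,b(x,y)\,,\qquad z(x,y):=y-x\,.
\end{gather*}
For nonnegative $b$ we allow $\hat b(x)=+\infty$. For signed $b$ we set $\hat b(x):=0$ if the series is not absolutely convergent. We call $b$ \emph{antisymmetric} if $b(y,x)=-b(x,y)$. In this case $\hat b$ is the divergence of $b$.

\subsection{Fields, forms and Palm distribution}
A \emph{field} is a measurable function $F(\om,x)$, and a \emph{form} is a measurable function $b(\om,x,y)$, defined for $\om\in\Om_*$ and $x,y\in\hat\om$, such that
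\[
F(\theta_g\om,x)=F(\om,\tau_gx)\,,\qquad b(\theta_g\om,x,y)=b(\om,\tau_gx,\tau_gy)\qquad\forall g\in\bbG\,.
\]
By (A4), $\nabla F$ is then a form and $\hat b$ is a field. We set
\begin{equation}\label{palm}
\bbE_0[F]:=\frac{1}{m\,\ell(\Delta)}\,\bbE\Big[\sum_{x\in\Delta}n_xF(x)\Big]\,,\qquad \nu[b]:=\bbE_0[\,\hat b\,]\,.
\end{equation}
Fields are the functions measurable w.r.t.~the $\sigma$--algebra of invariant sets of pairs $(\om,x)$, and $\bbE_0$ is the expectation w.r.t.~a probability measure $\cP_0$ on this $\sigma$--algebra. In the same way $\nu$ is a measure on the invariant sets of triples. We use on $L^2(\nu)$ the scalar product and the norm
\[
(a,b)_0:=\tfrac12\,\nu[ab]\,,\qquad \nn{b}_0:=(b,b)_0^{1/2}\,.
\]
Assumption (A7) says that $\nu$ is finite and that the coordinates $z_1,\dots,z_d$ of $z$ belong to $L^2(\nu)$.

\begin{Remark}\label{dictionary}
$\cP_0$ is the Palm distribution of \cite{F1}, written so as to treat both groups at once. Indeed, fields $F$ correspond bijectively to measurable functions $f$ on the Palm space (restricted to $\om\in\Om_*$), through $F(\om,\tau_g0)=f(\theta_g\om)$ if $\bbG=\bbR^d$, and through $F(\om,\tau_ga)=f(\theta_g\om,a)$, $a\in\Delta$, if $\bbG=\bbZ^d$. Then \eqref{palm} is the definition of the Palm expectation of $f$. Moreover, (A7) is the condition $\lambda_0,\lambda_2\in L^1(\cP_0)$ of \cite{F1}, and \eqref{def_D} below is the definition of $D$ given there.
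\end{Remark}

\section{Massive Poisson equation, homogenized equation, types of convergence}\label{sec_eq}

\subsection{The space $\Hf$ and the generator $\bbL^\e_\om$}
Let $\Om_1$ be the set of $\om\in\Om_*$ such that $\sum_yr_{x,y}<\infty$ for all $x\in\hat\om$. Take $\om\in\Om_1$ and $\e>0$, and set $\mu^\e_\om:=\e^d\sum_xn_x\delta_{\e x}$. We label the atom $\e x$ by $x$. Hence elements of $L^p(\mu^\e_\om)$ are functions on $\hat\om$, and the restriction of $\varphi:\bbR^d\to\bbR$ to the atoms is
\[
\varphi^\e(x):=\varphi(\e x)\,,\qquad x\in\hat\om\,.
\]
For functions $u,v$ on $\hat\om$ and $a,b$ on $\hat\om\times\hat\om$ we set, when the series converge absolutely,
\[
\la u,v\ra_\e:=\e^d\sum_xn_xu(x)v(x)\,,\qquad (a,b)_\e:=\frac{\e^d}{2}\sum_{x,y}c_{x,y}\,a(x,y)b(x,y)\,.
\]
The corresponding norms are $\|\cdot\|_\e$ and $\nn{\cdot}_\e$. In the notation of \cite{F1}, $(\cdot,\cdot)_\e$ is $\frac12\la\cdot,\cdot\ra_{\nu^\e_\om}$. The microscopic gradient and the energy are
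\[
\nabla_\e v:=\e^{-1}\nabla v\,,\qquad \cE_\e(u,v):=(\nabla_\e u,\nabla_\e v)_\e\,.
\]
The space $\Hf$ is the closure of the finitely supported functions for the norm $(\|v\|_\e^2+\cE_\e(v,v))^{1/2}$. On this domain $\cE_\e$ is a Dirichlet form, the one of the diffusively rescaled random walk with rates $r_{x,y}$. Its generator is the nonpositive self-adjoint operator $\bbL^\e=\bbL^\e_\om$ on $L^2(\mu^\e_\om)$ such that
\begin{equation}\label{generator}
\cE_\e(u,v)=-\la u,\bbL^\e v\ra_\e\qquad\forall u\in\Hf\,,\ \forall v\in{\rm Dom}(\bbL^\e)\subset\Hf\,.
\end{equation}
Let $P^\e_t:=e^{t\bbL^\e}$ and $R^\e_\lambda:=(\lambda-\bbL^\e)^{-1}$, for $t\ge0$ and $\lambda>0$. Then $P^\e_t$ and $\lambda R^\e_\lambda$ are self-adjoint contractions of $L^2(\mu^\e_\om)$ with the Markov property
\begin{equation}\label{markov}
0\le f\le1\quad\Longrightarrow\quad 0\le P^\e_tf\le1\,,\quad 0\le\lambda R^\e_\lambda f\le1
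\end{equation}
(see \cite[Example~1.2.5, Theorems~1.3.1 and 1.4.1]{FOT}). In particular we have the maximum principle $\|\lambda R^\e_\lambda f\|_\infty\le\|f\|_\infty$.

Given $f_\e\in L^2(\mu^\e_\om)$, the \emph{weak solution} of $-\bbL^\e u_\e+\lambda u_\e=f_\e$ is the unique $u_\e\in\Hf$ such that
\begin{equation}\label{eq1}
\cE_\e(u_\e,v)+\lambda\la u_\e,v\ra_\e=\la f_\e,v\ra_\e\qquad\forall v\in\Hf\,,
\end{equation}
that is, $u_\e=R^\e_\lambda f_\e$.

\subsection{The matrix $D$ and the homogenized equation}
\begin{Definition}
The homogenized matrix is the symmetric matrix $D$ given by
\begin{equation}\label{def_D}
a\cdot Da=\inf\big\{\nn{a\cdot z-\nabla F}_0^2\,:\,F\text{ bounded field}\big\}\,,\qquad a\in\bbR^d\,.
\end{equation}
\end{Definition}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(m\,dx)$. Let $H^1_*$ be the space of $u\in L^2(m\,dx)$ whose weak derivatives along $({\rm Ker}\,D)^\perp$ are square integrable, and let $\nabla_*u$ be the gradient along this subspace. We set
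\[
\cE(u,v):=\int\nabla_*u\cdot D\nabla_*v\;m\,dx\,,\qquad \bbL:=\nabla_*\cdot D\nabla_*=\sum_{i,j}D_{ij}\partial_i\partial_j\,.
\]
Given $f\in L^2(m\,dx)$, the \emph{weak solution} of $-\bbL u+\lambda u=f$ is the unique $u\in H^1_*$ such that
\begin{equation}\label{eq2}
\cE(u,v)+\lambda\la u,v\ra=\la f,v\ra\qquad\forall v\in H^1_*\,.
\end{equation}
Thus $u=R_\lambda f$, where $R_\lambda$ is the Fourier multiplier $(\lambda+\xi\cdot D\xi)^{-1}$. We write $P_t$ for the multiplier $e^{-t\xi\cdot D\xi}$. These operators are the resolvent and the semigroup of the Brownian motion with covariance matrix $2D$.

\subsection{Weak and strong convergence}
All limits, as well as the symbols $O(\cdot)$ and $o(\cdot)$, refer to $\e\da0$ with $\om$ fixed, unless otherwise stated.

\begin{Definition}\label{def_conv}
Let $v_\e\in L^2(\mu^\e_\om)$ with $\|v_\e\|_\e=O(1)$, and let $v\in L^2(m\,dx)$. We write
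\begin{itemize}
\item $v_\e\toup v$ if $\la v_\e,\varphi^\e\ra_\e\to\la v,\varphi\ra$ for all $\varphi\in C_c(\bbR^d)$;
\item $v_\e\to v$ if $\la v_\e,h_\e\ra_\e\to\la v,h\ra$ whenever $h_\e\toup h$.
\end{itemize}
\end{Definition}

\begin{Definition}\label{def_flow}
Let $v_\e\in\Hf$ with $\nn{\nabla_\e v_\e}_\e=O(1)$, and let $v\in H^1_*$. We write
\begin{itemize}
\item $\nabla_\e v_\e\toup\nabla_*v$ if $\cE_\e(v_\e,\varphi^\e)\to\cE(v,\varphi)$ for all $\varphi\in C^1_c(\bbR^d)$;
\item $\nabla_\e v_\e\to\nabla_*v$ if $\cE_\e(v_\e,h_\e)\to\cE(v,h)$ whenever $h_\e\in\Hf$, $h\in H^1_*$ and $h_\e\toup h$.
\end{itemize}
\end{Definition}

\section{Main results}\label{sec_main}
From now on (A1), (A2) and (A4)--(A7) are in force. The two theorems below contain Theorems 4.1 and 4.4 of \cite{F1}, respectively.

\begin{Theorem}\label{teo1}
There is a translation invariant measurable set $\Otyp\subset\Om_1$, with $\cP(\Otyp)=1$, having the following property. Let $\om\in\Otyp$, $\lambda>0$, $f_\e\in L^2(\mu^\e_\om)$ and $f\in L^2(m\,dx)$. Let $u_\e$ and $u$ be the weak solutions of
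\[
-\bbL^\e_\om u_\e+\lambda u_\e=f_\e\,,\qquad -\nabla_*\cdot D\nabla_*u+\lambda u=f\,.
\]
\begin{itemize}
\item[(i)] {\bf Solutions}. If $f_\e\toup f$, then $u_\e\toup u$. If $f_\e\to f$, then $u_\e\to u$.
\item[(ii)] {\bf Flows}. If $f_\e\toup f$, then $\nabla_\e u_\e\toup\nabla_*u$. If $f_\e\to f$, then $\nabla_\e u_\e\to\nabla_*u$.
\item[(iii)] {\bf Energies}. If $f_\e\to f$, then $\cE_\e(u_\e,u_\e)\to\cE(u,u)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{teo2}
Let $\om\in\Otyp$, $f\in C_c(\bbR^d)$, $t\ge0$ and $\lambda>0$. Then $P^\e_tf^\e\to P_tf$ and $R^\e_\lambda f^\e\to R_\lambda f$. Moreover, taking the continuous versions of $P_tf$ and $R_\lambda f$, for $p=1,2$ we have
\begin{equation}\label{Lp}
\big\|P^\e_tf^\e-(P_tf)^\e\big\|_{L^p(\mu^\e_\om)}\to0\,,\qquad
\big\|R^\e_\lambda f^\e-(R_\lambda f)^\e\big\|_{L^p(\mu^\e_\om)}\to0\,.
\end{equation}
\end{Theorem}

\section{Two properties of the Palm distribution}\label{sec_palm}
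For both groups $\bbZ^d\subset\bbG$, and the cells $\tau_k\Delta$, $k\in\bbZ^d$, form a partition of $\bbR^d$. Hence, by stationarity, a field which vanishes $\cP_0$--a.s.\ vanishes on the whole of $\hat\om$ for $\cP$--a.a.~$\om$. Our first lemma is the mass transport principle.

\begin{Lemma}\label{transport}
The measure $\nu$ is invariant under the exchange of $x$ and $y$. Consequently, if $F$ is a bounded field and $b\in L^2(\nu)$ is antisymmetric, then
\begin{equation}\label{parts0}
(\nabla F,b)_0=-\bbE_0[F\,\hat b\,]\,.
\end{equation}
\end{Lemma}
\begin{proof}
For a nonnegative form $a$ and $k\in\bbZ^d$, stationarity gives
\[
\bbE\Big[\sum_{x\in\Delta}\ \sum_{y\in\tau_k\Delta}c_{x,y}\,a(x,y)\Big]=\bbE\Big[\sum_{x\in\tau_{-k}\Delta}\ \sum_{y\in\Delta}c_{x,y}\,a(x,y)\Big]\,.
\]
Summing over $k$ and using (A5) we get the invariance. As $\nu$ is finite, $b\in L^1(\nu)$. The forms $F(y)b(x,y)$ and $-F(x)b(x,y)$ then have the same $\nu$--integral, which gives \eqref{parts0}.
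\end{proof}

We use the multiparameter pointwise ergodic theorem in the following form (see \cite{T}, \cite[Chapter~6]{Kr}): if $Y\in L^1(\cP)$ and $Q=\prod_i[a_i,b_i)$, then
\begin{equation}\label{wiener}
\e^d\int_{\bbG\cap\e^{-1}Q}Y(\theta_g\om)\,dg\to\ell(Q)\,\bbE[Y]\qquad\cP\text{--a.s.}
\end{equation}
(The case of boxes with a vertex at the origin gives the general one by inclusion--exclusion.)

\begin{Lemma}\label{ergodic}
Let $F$ be a field with values in $[0,+\infty]$ and $\bbE_0[F]<\infty$. Let $\cA[F]$ be the set of $\om\in\Om_*$ such that $F$ is finite on $\hat\om$ and
\begin{equation}\label{vague}
\e^d\sum_xn_xF(x)\,\delta_{\e x}\to m\,\bbE_0[F]\,dx\qquad\text{vaguely}\,.
\end{equation}
Then $\cA[F]$ is measurable and translation invariant, and $\cP(\cA[F])=1$.
\end{Lemma}
\begin{proof}
The set is measurable because \eqref{vague} can be checked with countably many test functions and with rational $\e$. Since test functions are uniformly continuous, a vague limit is preserved when the mass is displaced by distances which go to zero uniformly. Replacing $\om$ by $\theta_g\om$ translates the measure in \eqref{vague} by $-\e Vg$, so $\cA[F]$ is translation invariant.

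The field $\one_{\{F=\infty\}}$ vanishes $\cP_0$--a.s., so $F$ is $\cP$--a.s.\ finite on $\hat\om$. Let $Y:=\sum_{x\in\Delta}n_xF(x)$. By \eqref{wiener} for rational boxes, $\cP$--a.s.\ the measure $\e^d\int_\bbG Y(\theta_g\om)\delta_{\e Vg}\,dg$ converges vaguely to $\ell(\Delta)^{-1}\bbE[Y]\,dx=m\,\bbE_0[F]\,dx$. Now
\[
Y(\theta_g\om)=\sum_{x\in\tau_g\Delta}n_xF(x)\,,\qquad \int_\bbG\one_{\tau_g\Delta}(x)\,dg=1\quad\forall x\in\bbR^d\,.
\]
Hence this measure is obtained from the one in \eqref{vague} by displacing the mass by $O(\e)$, and \eqref{vague} follows.
\end{proof}

\section{Square integrable forms and the matrix $D$}\label{sec_forms}

\begin{Lemma}\label{cell}
There are antisymmetric forms $\Phi_1,\dots,\Phi_d\in L^2(\nu)$ such that:
\begin{itemize}
\item[(i)] $z_i-\Phi_i$ is a limit in $L^2(\nu)$ of gradients of bounded fields;
\item[(ii)] $\hat\Phi_i=0$ $\cP_0$--a.s.;
\item[(iii)] the field $A_{ij}:=\frac12\widehat{\Phi_iz_j}$ belongs to $L^1(\cP_0)$ and $\bbE_0[A_{ij}]=D_{ij}$.
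\end{itemize}
\end{Lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ on the closure of the gradients of bounded fields, and set $\Phi_i:=z_i-\Pi z_i$. Then (i) holds. By Lemma \ref{transport} the antisymmetric forms are a closed subspace of $L^2(\nu)$. It contains $z_i$ and all gradients, hence $\Phi_i$. Replacing $\Phi_i$ by its antisymmetric part, we can take it antisymmetric everywhere.

By \eqref{parts0} with $F:={\rm sign}(\hat\Phi_i)$ we have $\bbE_0[|\hat\Phi_i|]=-(\nabla F,\Phi_i)_0=0$, which is (ii). Finally, \eqref{def_D} reads $a\cdot Da=\nn{\sum_ia_i\Phi_i}_0^2$. Therefore
$D_{ij}=(\Phi_i,\Phi_j)_0=(\Phi_i,z_j)_0=\bbE_0[A_{ij}]$, where $A_{ij}$ is integrable since $\Phi_iz_j\in L^1(\nu)$.
\end{proof}

The next lemma is the only place where irreducibility is used.

\begin{Lemma}\label{density}
Any $F\in L^1(\cP_0)$ with $\bbE_0[F]=0$ is a limit in $L^1(\cP_0)$ of fields $\widehat{\nabla G}$, with $G$ a bounded field.
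\end{Lemma}
\begin{proof}
The fields $\widehat{\nabla G}$ form a subspace of $L^1(\cP_0)$, as $\nu$ is finite. By the Hahn--Banach theorem it is enough to show that a bounded field $H$ which annihilates this subspace is $\cP_0$--a.s.\ constant. Taking $G=H$, from \eqref{parts0} we get $\nn{\nabla H}_0=0$. Hence, $\cP$--a.s., $H(x)=H(y)$ whenever $r_{x,y}>0$, and so $H$ is constant on $\hat\om$ by (A6). By Lemma \ref{ergodic}, applied to $1$ and to $H+\|H\|_\infty$, this constant is $\cP$--a.s.\ equal to $\bbE_0[H]$.
\end{proof}

\section{Typical environments}\label{sec_typ}
By Lemmas \ref{cell} and \ref{density} we can fix, once and for all, bounded fields $\chi_{i,k}$ and $G_{ij,k}$ ($1\le i,j\le d$, $k\in\bbN$) such that, as $k\to\infty$,
\begin{align}
b_{i,k}&:=z_i-\Phi_i-\nabla\chi_{i,k}\to0&&\text{in }L^2(\nu)\,,\label{app1}\\
F_{ij,k}&:=A_{ij}-D_{ij}-\widehat{\nabla G_{ij,k}}\to0&&\text{in }L^1(\cP_0)\,.\label{app2}
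\end{align}
Let $\cH$ be the countable set of the forms $1$, $|z|$, $|z|\one_{\{|z|>k\}}$, $\Phi_i$ and $b_{i,k}$. Let $\cG$ be the countable set of the integrable fields $1$, $|F_{ij,k}|$ and $\widehat{b^2}$ with $b\in\cH$.

\begin{Definition}
$\Otyp$ is the set of $\om\in\bigcap_{F\in\cG}\cA[F]$ such that $\hat\Phi_1,\dots,\hat\Phi_d$ vanish on $\hat\om$.
\end{Definition}

By Lemmas \ref{ergodic} and \ref{cell}--(ii), $\Otyp$ is measurable, translation invariant and of full probability. On $\Otyp$ the fields $\widehat{b^2}$, $b\in\cH$, are finite at all points. Hence $\Otyp\subset\Om_1$ and, by the Schwarz inequality, the series defining $\hat\Phi_i$, $A_{ij}$ and $\widehat{\nabla G_{ij,k}}$ converge absolutely.

\emph{In the rest of the paper $\om\in\Otyp$ is fixed.} Constants $C$ may depend on $\om$ and on the functions under consideration, but not on $\e$ or $k$. Since $\om\in\cA[1]$, for $\varphi\in C_c(\bbR^d)$ we have $\|\varphi^\e\|_\e\to\|\varphi\|$, $\varphi^\e\toup\varphi$ and $\varphi^\e\to\varphi$. In particular, strong convergence implies weak convergence.

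\begin{Lemma}\label{taylor}
Let $\psi\in C_c^\infty(\bbR^d)$ have support $K$. Let $\kappa_\e(x,y)$ be $1$ if $\e x\in K$ or $\e y\in K$, and $0$ otherwise. Then
\begin{equation}\label{local}
\varlimsup_{\e\da0}\,\nn{\kappa_\e b}_\e^2\le2m\,\ell(K)\,\nn{b}_0^2\qquad\forall b\in\cH\,.
\end{equation}
Moreover $\nn{\nabla_\e\psi^\e}_\e=O(1)$ and
\begin{equation}\label{rho}
\nabla_\e\psi^\e=\sum_j(\partial_j\psi)^\e z_j+\rho_\e\,,\qquad\text{where }\rho_\e=\kappa_\e\rho_\e\text{ and }\nn{\rho_\e}_\e\to0\,.
\end{equation}
\end{Lemma}
\begin{proof}
For $b\in\cH$ the form $b^2$ is symmetric, so $\nn{\kappa_\e b}_\e^2\le\e^d\sum_{x:\,\e x\in K}n_x\widehat{b^2}(x)$. Since $\om\in\cA[\widehat{b^2}]$, we get \eqref{local}. Both $\nabla_\e\psi^\e$ and $\rho_\e$ vanish where $\kappa_\e=0$. By Taylor's formula, $|\nabla_\e\psi^\e|\le C\kappa_\e|z|$ and
\[
|\rho_\e|\le C\kappa_\e\min\{\e|z|^2,|z|\}\le C\kappa_\e\big(\e k^2+|z|\one_{\{|z|>k\}}\big)\,.
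\]
By \eqref{local}, $\nn{\nabla_\e\psi^\e}_\e=O(1)$ and $\varlimsup\nn{\rho_\e}_\e^2\le C\,\nu\big[|z|^2\one_{\{|z|>k\}}\big]$. By (A7), the last bound goes to zero as $k\to\infty$.
\end{proof}

\section{The generator $\bbL^\e_\om$ on uniformly bounded functions}\label{sec_key}

\begin{Lemma}\label{lemma_parts}
Let $u,w:\hat\om\to\bbR$, with $u$ finitely supported and $w$ bounded. Let $b:\hat\om\times\hat\om\to\bbR$ be antisymmetric, with $\sum_yr_{x,y}|b(x,y)|<\infty$ for all $x$. Then
\begin{equation}\label{parts}
(u\nabla w,b)_\e+(w\nabla u,b)_\e=(\nabla(uw),b)_\e=-\la uw,\hat b\,\ra_\e\,.
\end{equation}
\end{Lemma}
\begin{proof}
Only pairs with an endpoint in the support of $u$ contribute, so all series converge absolutely. We have $\nabla(uw)=u\nabla w+w\nabla u+\nabla u\nabla w$. The last term is symmetric, hence orthogonal to $b$ by (A5). This proves the first identity. For the second one, exchange $x$ and $y$ in the term containing $(uw)(y)$.
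\end{proof}

\begin{Proposition}\label{key}
Let $v_\e\in{\rm Dom}(\bbL^\e)$ satisfy
\begin{equation}\label{hyp}
\|v_\e\|_\infty+\|v_\e\|_\e+\|\bbL^\e v_\e\|_\e=O(1)\,.
\end{equation}
Then $\la\varphi^\e,\bbL^\e v_\e\ra_\e-\la(\bbL\varphi)^\e,v_\e\ra_\e\to0$ for all $\varphi\in C_c^\infty(\bbR^d)$.
\end{Proposition}
\begin{proof}
By \eqref{generator} and \eqref{hyp}, $\nn{\nabla_\e v_\e}_\e=O(1)$. We first take an arbitrary $\psi\in C_c^\infty(\bbR^d)$, with $\kappa_\e$ and $\rho_\e$ as in Lemma \ref{taylor}, and apply \eqref{parts} three times with $u=\psi^\e$.

\begin{Claim}\label{claim1}
$(\psi^\e z_i,\nabla_\e v_\e)_\e=(\psi^\e\Phi_i,\nabla_\e v_\e)_\e+o(1)$.
\end{Claim}
\begin{proof}[Proof of Claim \ref{claim1}]
Fix $k$ and take $w=\chi:=\chi_{i,k}$ and $b=\nabla_\e v_\e$. The first identity in \eqref{parts} and \eqref{generator} give
\[
(\psi^\e\nabla\chi,\nabla_\e v_\e)_\e=-\e\,\la\psi^\e\chi,\bbL^\e v_\e\ra_\e-\e\,(\chi\nabla_\e\psi^\e,\nabla_\e v_\e)_\e\,.
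\]
This is $O(\e)$, because $\chi$ is bounded and $\|\psi^\e\|_\e$, $\nn{\nabla_\e\psi^\e}_\e$ are $O(1)$. Hence, by \eqref{app1}, the Schwarz inequality and \eqref{local},
\[
\varlimsup_{\e\da0}\big|(\psi^\e(z_i-\Phi_i),\nabla_\e v_\e)_\e\big|=\varlimsup_{\e\da0}\big|(\psi^\e b_{i,k},\nabla_\e v_\e)_\e\big|\le C\,\nn{b_{i,k}}_0\,.
\]
Now let $k\to\infty$.
\end{proof}

\begin{Claim}\label{claim2}
$(\psi^\e\Phi_i,\nabla_\e v_\e)_\e=-\sum_j\la(\partial_j\psi)^\e A_{ij},v_\e\ra_\e+o(1)$.
\end{Claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Take $w=v_\e$ and $b=\Phi_i$ in \eqref{parts}, and divide by $\e$. Since $\hat\Phi_i=0$, by \eqref{rho} and the definition of $A_{ij}$ we get
\[
(\psi^\e\Phi_i,\nabla_\e v_\e)_\e=-(v_\e\nabla_\e\psi^\e,\Phi_i)_\e=-\sum_j\la(\partial_j\psi)^\e A_{ij},v_\e\ra_\e-(v_\e\rho_\e,\Phi_i)_\e\,.
\]
The modulus of the last term is at most $\|v_\e\|_\infty\,\nn{\rho_\e}_\e\,\nn{\kappa_\e\Phi_i}_\e$, which goes to zero by Lemma \ref{taylor}.
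\end{proof}

\begin{Claim}\label{claim3}
$\la\psi^\e A_{ij},v_\e\ra_\e=D_{ij}\la\psi^\e,v_\e\ra_\e+o(1)$.
\end{Claim}
\begin{proof}[Proof of Claim \ref{claim3}]
Fix $k$, set $G:=G_{ij,k}$, and take $w=v_\e$ and $b=\nabla G$ in \eqref{parts}:
\[
\la\psi^\e\,\widehat{\nabla G},v_\e\ra_\e=-\e\,\big(\psi^\e\nabla_\e v_\e+v_\e\nabla_\e\psi^\e,\,\kappa_\e\nabla G\big)_\e\,.
\]
This is $O(\e)$, because both entries on the right have norm $O(1)$ (for the second one use that $G$ is bounded, and \eqref{local} with $b=1$). Hence, by \eqref{app2} and since $\om\in\cA[|F_{ij,k}|]$,
\[
\varlimsup_{\e\da0}\big|\la\psi^\e(A_{ij}-D_{ij}),v_\e\ra_\e\big|\le\varlimsup_{\e\da0}\|v_\e\|_\infty\big\la|\psi^\e|,|F_{ij,k}|\big\ra_\e\le C\,\bbE_0\big[|F_{ij,k}|\big]\,.
\]
Now let $k\to\infty$.
\end{proof}

To conclude we use, in this order, \eqref{generator} and \eqref{rho} for $\varphi$, Claims \ref{claim1} and \ref{claim2} with $\psi=\partial_i\varphi$, and Claim \ref{claim3} with $\psi=\partial_j\partial_i\varphi$:
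\begin{align*}
\la\varphi^\e,\bbL^\e v_\e\ra_\e
&=-\sum_i\big((\partial_i\varphi)^\e z_i,\nabla_\e v_\e\big)_\e+o(1)\\
&=\sum_{i,j}\la(\partial_j\partial_i\varphi)^\e A_{ij},v_\e\ra_\e+o(1)
=\la(\bbL\varphi)^\e,v_\e\ra_\e+o(1)\,.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec_proof1}
The properties of the set $\Otyp$ were checked in Section \ref{sec_typ}. Fix $\lambda>0$.

\begin{Lemma}\label{smooth}
If $\varphi\in C_c^\infty(\bbR^d)$ and $h:=(\lambda-\bbL)\varphi$, then $\|R^\e_\lambda h^\e-\varphi^\e\|_\e\to0$.
\end{Lemma}
\begin{proof}
Set $w_\e:=R^\e_\lambda h^\e-\varphi^\e$ and $v_\e:=R^\e_\lambda w_\e$. As $\lambda R^\e_\lambda$ is a contraction both for $\|\cdot\|_\e$ and for $\|\cdot\|_\infty$, the functions $w_\e$, $v_\e$ and $\bbL^\e v_\e=\lambda v_\e-w_\e$ are $O(1)$ in both norms. Thus \eqref{hyp} holds. Since $R^\e_\lambda$ is self-adjoint,
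\begin{align*}
\|w_\e\|_\e^2&=\la R^\e_\lambda h^\e,w_\e\ra_\e-\la\varphi^\e,w_\e\ra_\e
=\la h^\e,v_\e\ra_\e-\la\varphi^\e,(\lambda-\bbL^\e)v_\e\ra_\e\\
&=\la\varphi^\e,\bbL^\e v_\e\ra_\e-\la(\bbL\varphi)^\e,v_\e\ra_\e\,,
\end{align*}
and this goes to zero by Proposition \ref{key}.
\end{proof}

\noindent
$\bullet$ {\bf Convergence of solutions}. Let $f_\e\toup f$. Then $\|u_\e\|_\e\le\lambda^{-1}\|f_\e\|_\e=O(1)$. For $\varphi$ and $h$ as in Lemma \ref{smooth} we have $\varphi=R_\lambda h$, and therefore
\[
\la u_\e,h^\e\ra_\e=\la f_\e,R^\e_\lambda h^\e\ra_\e=\la f_\e,\varphi^\e\ra_\e+o(1)\to\la f,R_\lambda h\ra=\la u,h\ra\,.
\]
It follows that, for any $\psi\in C_c(\bbR^d)$,
\[
\varlimsup_{\e\da0}\big|\la u_\e,\psi^\e\ra_\e-\la u,\psi\ra\big|\le\Big(\varlimsup_{\e\da0}\|u_\e\|_\e+\|u\|\Big)\,\|\psi-h\|\,.
\]
These functions $h$ are dense in $L^2(m\,dx)$. Indeed, if $q\in L^2(m\,dx)$ is orthogonal to all of them, then $(\lambda-\bbL)q=0$ as a distribution, and so $q=0$ by Fourier transform. Hence $u_\e\toup u$.

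Now let $f_\e\to f$, and take any family $h_\e\toup h$. We have just proved that $R^\e_\lambda h_\e\toup R_\lambda h$, so that
\[
\la u_\e,h_\e\ra_\e=\la f_\e,R^\e_\lambda h_\e\ra_\e\to\la f,R_\lambda h\ra=\la u,h\ra\,.
\]
This means that $u_\e\to u$.

\smallskip
\noindent
$\bullet$ {\bf Convergence of flows and energies}. As in \cite{F1}, these follow from Item (i) and the equations. Under either hypothesis on $f_\e$, \eqref{eq1} gives $\cE_\e(u_\e,u_\e)\le\la f_\e,u_\e\ra_\e=O(1)$. By \eqref{eq1} and \eqref{eq2}, for $h_\e\in\Hf$ and $h\in H^1_*$,
\[
\cE_\e(u_\e,h_\e)-\cE(u,h)=\la f_\e-\lambda u_\e,h_\e\ra_\e-\la f-\lambda u,h\ra\,.
\]
By Item (i), the right-hand side goes to zero if $f_\e\toup f$, $h\in C^1_c(\bbR^d)$ and $h_\e=h^\e$. It also goes to zero if $f_\e\to f$ and $h_\e\toup h$. This proves Item (ii), and the choice $h_\e=u_\e$, $h=u$ gives Item (iii).\qed

\section{Proof of Theorem \ref{teo2}}\label{sec_proof2}

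\noindent
$\bullet$ {\bf Strong convergence}. Since $f^\e\to f$, Theorem \ref{teo1} gives $R^\e_\lambda f^\e\to R_\lambda f$. By iteration, $Q(R^\e_1)f^\e\to Q(R_1)f$ for every polynomial $Q$. We pass to the semigroup by the usual polynomial approximation. The case $t=0$ is trivial. For $t>0$ we have $P^\e_t=S(R^\e_1)$ and $P_t=S(R_1)$, where $S(s):=e^{t(1-1/s)}$, $S(0):=0$, is continuous on $[0,1]$. If $h_\e\toup h$, the spectral theorem then yields
\[
\varlimsup_{\e\da0}\big|\la P^\e_tf^\e,h_\e\ra_\e-\la P_tf,h\ra\big|\le C\sup_{[0,1]}|S-Q|\,,
\]
with $C$ independent of $Q$. By the Weierstrass theorem, $P^\e_tf^\e\to P_tf$.

\smallskip
\noindent
$\bullet$ {\bf Convergence in $L^2(\mu^\e_\om)$}. Let $B_s$ be the ball of radius $s$ centered at the origin. Since $\om\in\cA[1]$ and $\mu_\om$ is locally finite, $\sup_{\e\le1}\mu^\e_\om(B_1)<\infty$. By scaling, $\mu^\e_\om(B_s)=s^d\mu^{\e/s}_\om(B_1)\le Cs^d$ for $\e\le1\le s$. Hence the integral of an exponentially decaying function over $B_s^c$ vanishes as $s\to\infty$, uniformly in $\e\le1$. Together with vague convergence, this gives
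\begin{equation}\label{tails}
\int q\,d\mu^\e_\om\to\int q\,m\,dx\qquad\text{for $q$ continuous with exponential decay.}
\end{equation}

By linearity we may take $f\ge0$. Let $(u_\e,u)$ be either $(P^\e_tf^\e,P_tf)$ or $(\lambda R^\e_\lambda f^\e,\lambda R_\lambda f)$. Then $u(x)$ is the mean of $f(x+W)$, where $W$ is the Brownian motion at time $t$ or at an independent exponential time of rate $\lambda$. In both cases $|W|$ has a finite exponential moment. So $u$ is nonnegative, continuous and exponentially decaying, and $\int u\,dx=\int f\,dx$. By \eqref{tails}, $\|u^\e\|_\e\to\|u\|$ and $u^\e\toup u$. As $u_\e\to u$, we get
\[
\|u_\e-u^\e\|_\e^2=\la u_\e,u_\e\ra_\e-2\la u_\e,u^\e\ra_\e+\|u^\e\|_\e^2\to0\,,
\]
which is \eqref{Lp} for $p=2$.

\smallskip
\noindent
$\bullet$ {\bf Convergence in $L^1(\mu^\e_\om)$}. We argue as in Scheff\'e's lemma (cf.~\cite[Section~2]{CFS} for a similar use). By \eqref{markov} and self-adjointness, $u_\e\ge0$ and $\|u_\e\|_{L^1(\mu^\e_\om)}\le\int f\,d\mu^\e_\om$. Moreover
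\[
|u_\e-u^\e|=u_\e-u^\e+2(u^\e-u_\e)^+\le u_\e-u^\e+2\,(u^\e)^{1/2}\,|u_\e-u^\e|^{1/2}\,.
\]
By H\"older's inequality,
\[
\|u_\e-u^\e\|_{L^1(\mu^\e_\om)}\le\int(f-u)\,d\mu^\e_\om+2\Big(\int u^{2/3}\,d\mu^\e_\om\Big)^{3/4}\|u_\e-u^\e\|_\e^{1/2}\,.
\]
Both terms go to zero, by \eqref{tails} and the case $p=2$.\qed

\end{document}
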